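\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\asc}{asc}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tpt}{$(\mathbf{2+2})$}
\newcommand{\tptp}{$\mathbf{2+2}$}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\begin{document}

\title[Posets with coloured minimal elements]
{\tpt-free posets, coloured minimal elements\\ and the Fishburn numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the enumeration of unlabeled \tpt-free posets, due to
Bousquet-M\'elou, Claesson, Dukes and Kitaev. Let $P_m$ be the generating
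function of these posets when each minimal element receives one of $m$ colours.
Deleting the elements that lie below all non-minimal elements yields
$P_m=1+(1-(1-t)^m)P_{m+1}$, and the formula for $P_1$ follows at once. The
argument works from the definition, with no encoding by sequences or matrices
and no sieve. The same decomposition leads to bijections with ascent sequences,
pattern avoiding permutations and Stoimenow's involutions.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper is about four families of objects: unlabeled \tpt-free posets, ascent
sequences, permutations avoiding a certain bivincular pattern, and the
involutions that Stoimenow~\cite{stoim} used to study Vassiliev invariants. Here
a finite poset is \emph{\tpt-free} when no four of its elements induce \tptp, the
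disjoint union of two chains with two elements each. The other families are
defined in Sections~\ref{sec:seq} and~\ref{sec:inv}. The main result of
Bousquet-M\'elou, Claesson, Dukes and Kitaev~\cite{BCDK} is that the four
families are in bijection and that their generating function is
\begin{equation}\label{eq:main}
  \sum_{n\ge 0}\ \prod_{i=1}^n\left(1-(1-t)^i\right),
\end{equation}
a series that Zagier~\cite{zagier} had obtained for the involutions. Its
coefficients are now called the Fishburn numbers. We prove both parts of this
result from scratch.

In~\cite{BCDK}, posets are encoded as ascent sequences by three removal rules and
three addition rules. The sequences are counted by the kernel method, and the
resulting series is then transformed into~\eqref{eq:main}. The shortest later
derivations that we know begin by encoding the posets as triangular matrices with
no empty row or column~\cite{fishbook}. Jel\'inek~\cite{jelinek}, building on
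Haxell, McDonald and Thomason~\cite{haxell}, then passes to $0/1$ matrices and
iterates a functional equation in several variables. Claesson~\cite{species}
applies inclusion-exclusion to the sets of columns, indexes the terms by integer
compositions, and resums. Other arguments based on cancellation appear
in~\cite{ES,hannah,levande}.

In Section~\ref{sec:poset} we colour the minimal elements of a poset and describe
one removal operation and its inverse. In Section~\ref{sec:gf} we read
off~\eqref{eq:main}. The colours replace both the encoding and the subsequent
manipulation of series. Our recurrence is closest to Jel\'inek's equation, which
is also obtained by subtracting a degenerate case and solving for the unknown
series. We have not found its interpretation by coloured posets in the
literature.

In Section~\ref{sec:seq} we show that modified ascent sequences decompose in the
same way as the posets. This gives a bijection governed by a single insertion
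rule. The closest construction is that of Cerbai and Claesson~\cite{trees}, who
simplified the bijection of~\cite{BCDK} by passing through labeled binary trees
and cutting these into paths of two kinds. We use their description of modified
ascent sequences and their Fishburn covers, but need no trees. The remaining
links, to ascent sequences, to permutations and (in Section~\ref{sec:inv}) to
involutions, are known maps, for which we include short proofs.

In Section~\ref{sec:stat} we check that our bijections preserve all the statistics
of~\cite[Section~5]{BCDK}. Section~\ref{sec:final} contains some refinements and
a question.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coloured \tpt-free posets}\label{sec:poset}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $m\ge1$, let $\cP^m$ be the set of \tpt-free posets in which every minimal
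element has a colour from $[m]=\{1,\dots,m\}$, taken up to colour-preserving
isomorphism. The other elements have no colour, and the empty poset is included.
Colours may be repeated or left unused. Thus $\cP^1$ is the set of unlabeled
\tpt-free posets, and $\cP^m$ consists of the posets of $\cP^{m+1}$ that do not
use the colour $m+1$. Let $\cB^m$ be the set of non-empty finite multisets with
entries in $[m]$.

\subsection{Removing the base}

The \emph{base} of a poset is the set of elements that lie strictly below every
non-minimal element. Its members are minimal, and an antichain is its own base.
Write $D(y)=\{x:x<y\}$. The proof of the next lemma is the classical argument
showing that these sets are nested~\cite{bogart,fishburn}.

\begin{lemma}\label{lem:base}
If a \tpt-free poset is not an antichain, then its base is $D(y)$ for some
non-minimal element $y$.
\end{lemma}

\begin{proof}
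Choose a non-minimal $y$ with $|D(y)|$ as small as possible. We must show that
$D(y)\subseteq D(y')$ for every non-minimal $y'$. If $x\in D(y)\setminus D(y')$,
then $|D(y')|\ge|D(y)|$ provides some $x'\in D(y')\setminus D(y)$. The chains
$x<y$ and $x'<y'$ then induce \tptp, since any equality or comparability between
them would give $x<y'$ or $x'<y$.
\end{proof}

To a non-empty poset $P\in\cP^m$ we associate a pair $(B,Q)$ as follows.
\begin{enumerate}
\item[(\textsf{Rem})] Let $B$ be the multiset of colours in the base of $P$. To
obtain $Q$, delete the base and give the colour $m+1$ to the elements that have
become minimal.
\end{enumerate}
If $P$ is an antichain, then $B$ is non-empty and $Q$ is empty. Otherwise,
Lemma~\ref{lem:base} shows that $B$ is non-empty and that some element $y$
receives the colour $m+1$.

\subsection{Adding a base}

Now take $B\in\cB^m$, and a poset $Q\in\cP^{m+1}$ that is empty or uses the colour
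$m+1$.
\begin{enumerate}
\item[(\textsf{Add})] Add an antichain whose multiset of colours is $B$. Put it
below all elements of $Q$ except those with a colour in $[m]$. Erase the colour
$m+1$.
\end{enumerate}

\begin{proposition}\label{prop:poset}
The operation {\rm\textsf{Rem}} is a bijection, with inverse {\rm\textsf{Add}},
from the non-empty posets of $\cP^m$ to the pairs $(B,Q)\in\cB^m\times\cP^{m+1}$ in
which $Q$ is empty or uses the colour $m+1$.
\end{proposition}

\begin{proof}
Both operations respect isomorphism. If $(B,Q)$ comes from $P$ by \textsf{Rem},
then the elements of $Q$ without a colour in $[m]$ are the non-minimal elements of
$P$. Hence \textsf{Add} restores $P$.

Conversely, let $P$ come from $(B,Q)$ by \textsf{Add}. It is a poset because the
excepted elements are minimal in $Q$. Its minimal elements are the new and the
excepted ones. So a new element is minimal and lies below every non-minimal
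element, and therefore belongs to no copy of \tptp. Thus $P\in\cP^m$, and its base
contains the new elements. The base contains nothing else: if $Q$ is non-empty, an
element that had colour $m+1$ is non-minimal in $P$ and has only new elements
below it. Hence \textsf{Rem} returns $(B,Q)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The generating function}\label{sec:gf}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{theorem}\label{thm:gf}
Unlabeled \tpt-free posets, counted by their number of elements, have generating
function
$$
\sum_{n\ge 0}\ \prod_{i=1}^n\left(1-(1-t)^i\right).
$$
\end{theorem}

\begin{proof}
Let $P_m$ be the generating function of $\cP^m$. That of $\cB^m$ is
$(1-t)^{-m}-1$, and the posets of $\cP^{m+1}$ that use the colour $m+1$ are
counted by $P_{m+1}-P_m$. By Proposition~\ref{prop:poset},
\begin{equation}\label{eq:rec}
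  P_m-1=\left((1-t)^{-m}-1\right)\left(1+P_{m+1}-P_m\right),
\end{equation}
that is,
$$
  P_m=1+\left(1-(1-t)^m\right)P_{m+1}.
$$
Using this for $m=1,\dots,N$ expresses $P_1$ as the sum of the first $N$ terms of
the stated series and the remainder $P_{N+1}\prod_{i=1}^N(1-(1-t)^i)$. The
remainder is a multiple of $t^N$, and $N$ is arbitrary.
\end{proof}

This completes the enumeration. We now turn to the bijections.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ascent sequences and permutations}\label{sec:seq}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

An \emph{ascent top} of a sequence is an entry that immediately follows a smaller
one, and $\asc$ denotes the number of such entries. An \emph{ascent sequence} is
an integer sequence $(x_1,\dots,x_n)$ with $x_1=0$ and
$0\le x_i\le 1+\asc(x_1,\dots,x_{i-1})$ for $i\ge2$. We write $\cR_n$ for the set
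of permutations $\pi$ of $[n]$ having no indices $i<j$ with
$\pi_j+1=\pi_i<\pi_{i+1}$.

\subsection{From posets to codes}

An \emph{$m$-code} is a possibly empty sequence $(B_m,\dots,B_k)$, with
$B_j\in\cB^j$, in which each of $m+1,\dots,k$ occurs as an entry of some $B_j$.
Its size is its total number of entries. We call a $1$-code simply a \emph{code}.
Codes are the Fishburn covers of~\cite{trees}; tabulating the multiplicity of $i$
in $B_j$ turns them into the matrices of~\cite{fishbook}.

Repeated use of \textsf{Rem} turns a poset into a code. We state this in a form
that will also apply to words.

\begin{lemma}\label{lem:code}
Let $\cC^1,\cC^2,\dots$ be classes whose objects have a size and a multiset of
colours. Assume that each class has exactly one object of size $0$, called empty,
and that it has no colours. Suppose that, for every $m$, there is a bijection
$X\mapsto(B,Y)$ from the non-empty objects of $\cC^m$ to the pairs in
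$\cB^m\times\cC^{m+1}$ in which $Y$ is empty or uses the colour $m+1$. Suppose
also that $|X|=|B|+|Y|$, and that the colours of $X$ are the entries of $B$
together with the colours $\le m$ of $Y$.

Then iterating these maps gives a size-preserving bijection from $\cC^m$ to
$m$-codes, under which the colours of an object become the entries $\le m$ of its
$m$-code.
\end{lemma}

\begin{proof}
A non-empty $m$-code is the same as a multiset of $\cB^m$ followed by an
$(m+1)$-code that is empty or contains the entry $m+1$. The statement thus follows
by induction on the size, for all $m$ simultaneously.
\end{proof}

By Proposition~\ref{prop:poset}, unlabeled \tpt-free posets are therefore in
bijection with codes.

\begin{example}\label{ex:run}
Let $P$ have elements $a,b,c,d,e$ and relations $a<d$ and $a,b,c<e$. Its base is
$\{a\}$, and deleting it gives $d$ the colour $2$. The next base is $\{b,c\}$, and
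deleting it gives $e$ the colour $3$. The antichain $\{d,e\}$ remains. So the code
of $P$ is $(\{1\},\{1,1\},\{2,3\})$.
\end{example}

\subsection{From codes to words}

Let $\cW^m$ be the set of words on the positive integers such that
\begin{itemize}
\item the values larger than $m$ that occur form a possibly empty interval
$m+1,\dots,k$;
\item the ascent tops are exactly the first occurrences of these values.
\end{itemize}
The \emph{colours} of a word of $\cW^m$ are its letters $\le m$. Its first letter,
not being an ascent top, is one of them. Up to a shift by one, $\cW^1$ is the set
of modified ascent sequences of~\cite{BCDK}, as characterized in~\cite{trees}. We
identify a multiset with the weakly decreasing word formed by its entries.

\begin{proposition}\label{prop:word}
The following rule is a size-preserving bijection from codes to $\cW^1$. Given
$(B_1,\dots,B_k)$, write down $B_k$, and then, for $m=k-1,\dots,1$, insert $B_m$
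immediately before the first occurrence of $m+1$.
\end{proposition}

\begin{proof}
We check that Lemma~\ref{lem:code} applies to the classes $\cW^m$, with this
insertion as the inverse of $X\mapsto(B,Y)$. The non-empty words of $\cW^m$ with
no letter larger than $m$ are the words $B\in\cB^m$, and we pair these with the
empty word. Any other non-empty word of $\cW^m$ factors as
\begin{equation}\label{eq:factor}
  \alpha\,B\,(m+1)\,\beta,
\end{equation}
where the displayed $m+1$ is the first one, and $B$ is the longest factor of
letters $\le m$ ending just before it. The factor $B$ is non-empty because this
$m+1$ is an ascent top, and weakly decreasing because it contains no ascent top.
Moreover,
\begin{equation}\label{eq:alpha}
  \text{$\alpha$ is empty or ends with a letter larger than $m+1$.}
\end{equation}
So when $B$ is deleted, the displayed $m+1$ ceases to be an ascent top and the
other ascent tops are unaffected. Hence $\alpha\,(m+1)\,\beta\in\cW^{m+1}$.

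Conversely, take a word $\alpha\,(m+1)\,\beta$ of $\cW^{m+1}$, with its first
$m+1$ displayed. That letter is not an ascent top, so~\eqref{eq:alpha} holds.
Inserting any $B\in\cB^m$ after $\alpha$ thus creates exactly one ascent top, the
displayed letter. We obtain a word of $\cW^m$ whose factorization
is~\eqref{eq:factor}.
\end{proof}

\subsection{From words to ascent sequences and permutations}

The two maps in the next proof come from~\cite[Section~4]{BCDK}; the second is
the Burge transpose of~\cite{burge}.

\begin{theorem}\label{thm:seq}
For $n\ge1$, unlabeled \tpt-free posets with $n$ elements are in bijection with
ascent sequences of length $n$, and with $\cR_n$.
\end{theorem}

\begin{proof}
We have matched the posets with codes, and codes with the words $w=w_1\dots w_n$
of $\cW^1$. These are the words whose set of values is some $[k]$ and which
satisfy:
\begin{quote}
$(\star)$ for $i\ge2$, the letter $w_i$ is a first occurrence if and only if
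$w_{i-1}<w_i$.
\end{quote}
Indeed, both descriptions force $w_1=1$, and they then say the same thing.

\emph{Ascent sequences.} Let $x_i$ be the number of distinct values smaller than
$w_i$ among $w_1,\dots,w_{i-1}$; in particular $x_1=0$. The word $w$ is determined
by the relative order of its letters, which we choose from left to right. Suppose
that $w_1\dots w_{i-1}$ has $a$ ascent tops, and hence $a+1$ distinct values. By
$(\star)$, the next letter either repeats a value $\le w_{i-1}$, or takes a new
value in one of the gaps above $w_{i-1}$, the unbounded gap included. Choices of
the first kind give $x_i=0,\dots,x_{i-1}$, and those of the second kind give
$x_i=x_{i-1}+1,\dots,a+1$, each exactly once. So $x$ and $w$ have their ascent
tops in the same positions, and $w\mapsto x$ is a bijection onto ascent sequences.

\emph{Permutations.} Given any word $w$ with set of values $[k]$, list the
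positions of the letter $1$ in decreasing order, then those of the letter $2$, and
so on. This identifies such words with permutations $\pi$ cut into $k$ non-empty
decreasing \emph{blocks}. The letter $w_v$ is a first occurrence exactly when $v$
ends its block, and for $v<v'$,
\begin{equation}\label{eq:order}
  w_v<w_{v'}\iff v\text{ is to the left of }v'\text{ in }\pi .
\end{equation}
Call an entry $v$ of $\pi$ \emph{active} if $v=1$ or $v-1$ is to its left; the
last entry is always active. Then $(\star)$ says that the blocks end exactly at
the active entries. Thus $w\mapsto\pi$ is a bijection from $\cW^1$ onto the
permutations that fall into decreasing pieces when cut after each active entry.
These are the permutations in which $\pi_i$ is active whenever $\pi_i<\pi_{i+1}$,
and this is the condition defining $\cR_n$.
\end{proof}

\begin{example}
For the code $(\{1\},\{1,1\},\{2,3\})$, the insertions are
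$$
32\ \mapsto\ \mathbf{11}32\ \mapsto\ 113\mathbf{1}2=w.
$$
Hence $x=(0,0,1,0,1)$ and $\pi=421\,|\,5\,|\,3$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stoimenow's involutions}\label{sec:inv}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Draw a fixed point free involution of $[2n]$ as $n$ chords, each joining an
\emph{opener} to a larger \emph{closer}, its partner. Let $\cI_{2n}$ be the set of
these involutions in which no two nested chords have endpoints at consecutive
points. The argument below is the reconstruction argument
of~\cite[Section~7]{BCDK}, applied to codes; see also Claesson and
Linusson~\cite{CL}.

\begin{theorem}\label{thm:inv}
The set $\cI_{2n}$ is in bijection with codes of size $n$, and hence with
unlabeled \tpt-free posets with $n$ elements.
\end{theorem}

\begin{proof}
Split $1,\dots,2n$ into maximal runs of openers and of closers,
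$O_1,C_1,\dots,O_k,C_k$. Put one copy of $i$ in $B_j$ for each chord from $O_i$ to
$C_j$. Since $i\le j$ and no run is empty, $(B_1,\dots,B_k)$ is a code.

Now fix a code, and let $n_{ij}$ be the multiplicity of $i$ in $B_j$. These
numbers determine the lengths of the runs, which are all positive. The chords at a
neighbouring opener and closer are never nested, so an involution lies in
$\cI_{2n}$ if and only if partners increase along every run. There is exactly one
way to achieve this. We must cut $O_i$ into consecutive segments of lengths
$n_{ii},\dots,n_{ik}$, cut $C_j$ into consecutive segments of lengths
$n_{1j},\dots,n_{jj}$, and match the two segments indexed by $(i,j)$ in increasing
order.
\end{proof}

\begin{example}
The code $(\{1\},\{1,1\},\{2,3\})$ gives the involution
$(1\ 4)(2\ 6)(3\ 7)(5\ 9)(8\ 10)$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
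\section{Statistics}\label{sec:stat}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $P\in\cP^1$ be non-empty, with code $(B_1,\dots,B_k)$. Say that an element has
\emph{type} $(i,j)$ if it receives the colour $i$ and is deleted at the $j$th use
of \textsf{Rem}. The elements above it are those that are still uncoloured when
that step begins. Hence
\begin{equation}\label{eq:type}
  (i,j)<(i',j')\iff j<i'.
\end{equation}
This is also the condition for a chord from $O_i$ to $C_j$ to end before a chord
from $O_{i'}$ to $C_{j'}$ begins. So Theorem~\ref{thm:inv} sends an involution to
the interval order of its chords, as in~\cite{BCDK}.

The \emph{level} of an element $y$ is the rank of $D(y)$ in the chain of distinct
sets of this form; we number levels from $1$. By~\eqref{eq:type}, an element of
type $(i,j)$ has level $i$, and it is maximal if and only if $j=k$. A
\emph{right-to-left maximum} of a word or permutation is an entry that no later
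entry exceeds. A \emph{cut} of a poset divides it into two non-empty parts, with
every element of the first smaller than every element of the second. Cuts of words
and permutations are defined likewise, the first part being a prefix. The number
of \emph{components} is one more than the number of cuts.

\begin{theorem}\label{thm:stat}
Let $w$ and $\pi$ be the word and the permutation corresponding to $P$.
\begin{enumerate}
\item[(a)] The elements of $P$ at level $i$, the letters $i$ of $w$, and the
entries in the $i$th block of $\pi$ are equally numerous.
\item[(b)] This remains true if we count only maximal elements of $P$ and
right-to-left maxima of $w$ and $\pi$.
\item[(c)] $P$, $w$ and $\pi$ have the same number of components.
\end{enumerate}
\end{theorem}

\begin{proof}
The comparisons between $w$ and $\pi$ follow from the definition of the blocks and
from~\eqref{eq:order}. Let us compare $P$ and $w$. Part (a) holds because $w$ is an
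arrangement of the entries of the code. For (b), all letters of the word $B_k$ are
right-to-left maxima, and inserting letters just before a larger one neither
creates nor destroys such a maximum.

For (c), a cut of $P$ or $w$ separates the levels or letters $\le m$ from the
others, for some $m\in[k-1]$. By~\eqref{eq:type}, $P$ has such a cut if and only if
$B_{m+1},\dots,B_k$ have no entry $\le m$. Let $w'=\alpha\,(m+1)\,\beta$ be the
word of $\cW^{m+1}$ built from these multisets, with its first $m+1$ displayed. If
$w'$ has no letter $\le m$, then it starts with $m+1$. All later insertions then
take place to its left, and $w$ has the cut. Conversely, if $w$ has the cut, then
so does its subword $\alpha\,B_m\,(m+1)\,\beta$. Then $\beta$ has no letter
$\le m$, and $\alpha$ is empty by~\eqref{eq:alpha}, so $w'$ has no letter $\le m$.
\end{proof}

The other identities of~\cite[Section~5]{BCDK} involve the ascent sequence $x$,
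and follow at once. First, $x_v=0$ exactly when $w_v=1$. So the zeros of $x$ count
the minimal elements of $P$, and also the entries in the first block of $\pi$,
which are its left-to-right minima. Next, $x_n+1=w_n$ is the smallest
right-to-left maximum of $w$. It is thus the lowest level of a maximal element of
$P$, and it is the index of the block of $\pi$ that begins with $n$. Finally,
$\asc(x)=\asc(w)=\asc(\pi^{-1})=k-1$, and $P$ has $k$ levels.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Final remarks and a question}\label{sec:final}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\noindent
1. The proof of Theorem~\ref{thm:gf} allows weights. Let $s$ mark the elements of
colour $1$, and let $u$ mark the number of removals needed to empty the poset. The
latter does not depend on the colouring, and equals the number of levels. With
$q_m=(1-st)(1-t)^{m-1}$, the first factor on the right of~\eqref{eq:rec} becomes
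$u(q_m^{-1}-1)$. Therefore
$$
\sum_{n\ge0}\ \prod_{i=1}^n\frac{u(1-q_i)}{q_i+u(1-q_i)}
$$
counts unlabeled \tpt-free posets by size, minimal elements and levels. Up to
duality, this is a case of Jel\'inek's formula~\cite{jelinek}. At $s=1$ it counts
ascent sequences by length and by $1+\asc$, a distribution given in another form
in~\cite{BCDK}. At $u=1$ it is the formula conjectured by Kitaev and
Remmel~\cite{KR} and proved by Levande~\cite{levande} and Yan~\cite{yan}.

\smallskip\noindent
2. The operations \textsf{Rem} and \textsf{Add} apply equally to labeled posets.
The first factor on the right of~\eqref{eq:rec} is then $e^{mt}-1$, and we obtain
the exponential generating function $\sum_{n\ge0}\prod_{i=1}^n(1-e^{-it})$ of
Claesson, Dukes and Kubitzke~\cite{CDK}.

\begin{question}
Our bijection between posets and ascent sequences is not that of~\cite{BCDK}. For
instance, $(0,0,1,0,1)$ corresponds there to a poset whose base has two elements,
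and here to the poset of Example~\ref{ex:run}. Composing one map with the inverse
of the other permutes the \tpt-free posets and preserves the statistics of
Theorem~\ref{thm:stat}. Can this permutation be described directly on posets?
\end{question}

\end{document}
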